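\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\textsc{max}}
\newcommand{\m}{\textsc{min}}
\newcommand{\val}{\mathrm{Val}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Solve}{\textsc{Solve}}

\title{Solving Simple Stochastic Games with Few Random Nodes:\\ a Short Counting Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Auger, Coucheney and Strozecki showed that a simple stochastic game with $k$ random nodes, of arbitrary outdegrees and distributions, can be solved in at most $e^{\sqrt2\,k}$ expected steps of polynomial cost. We give a short, self-contained proof of this bound, in which their pivot is replaced by one round of value iteration. The analysis needs no recurrence: each step is labelled by a set of pairs of random nodes, and a given set of $r$ pairs occurs with probability at most $1/r!$. Combined with a sorting network, the same argument lowers the number of steps to $2^{O(\sqrt k\log k)}$.
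\end{abstract}

\section{Introduction}

In a \emph{simple stochastic game} (SSG), a model due to Condon~\cite{Condon}, two players and chance move a token through a directed graph. If the token reaches a sink, player \m{} pays the value of that sink to player \M. Solving the game means finding an optimal strategy for each player.

Gimbert and Horn~\cite{GH} observed that it is enough to know how the values of the $k$ random nodes are ordered, which leads to an algorithm with $k!$ steps. Dai and Ge~\cite{DG} reduced this to about $\sqrt{k!}$ expected steps. When every random node is a fair coin, Ibsen-Jensen and Miltersen~\cite{IJM} obtained time $2^k$ up to polynomial factors. For arbitrary distributions, the main theorem of Auger, Coucheney and Strozecki~\cite{ACS} gives at most $e^{\sqrt2\,k}$ expected steps, each of which solves a linear program.

The algorithm of~\cite{ACS} orders the random nodes pair by pair, using the Random-Facet recursion of Kalai~\cite{Kalai} and of Matou\v{s}ek, Sharir and Welzl~\cite{MSW}, which Ludwig~\cite{Ludwig} brought to SSGs. Its proof uses auxiliary games with control nodes, a pivot on intervals of equal values, two characterizations of optimal orders, and an equivalence between an iterative and a recursive algorithm. It ends with Ludwig's recurrence. The analyses of Random-Facet by G\"artner~\cite{Gartner} and Zwick~\cite{Zwick} also go through recurrences.

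Without any restriction on $k$, recent preprints give quasipolynomial algorithms~\cite{OpenAI,SF}. Lu, Xiao and Fang~\cite{LXF} present a construction, adapted from work of OpenAI, that approximates fixed points of maximum-norm contractions in polynomial time. Applied to SSGs, it supersedes the running times above. It is far more involved, since it relies on a recursive market of exponentially many weighted experts, optimized through a separation oracle. We use none of these results.

\paragraph*{Contributions.}
We prove the bound of~\cite{ACS} for the same games and with the same randomness, namely one random ordering of the pairs of random nodes (Theorem~\ref{thm:main}). We keep the pair-by-pair recursion of~\cite{ACS} and the forcing strategies of~\cite{GH}. Two changes shorten the proof.

In Section~\ref{sec:algo}, the algorithm carries a vector rather than an order. Each subproblem asks for the greatest vector of a set, and the pivot is one application of a monotone contraction. Control nodes, value intervals and switching theorems are then unnecessary. Because the pivot is different, the theorem is proved for Algorithm~\ref{alg} below, and we make no claim about the particular rule in Algorithm~4 of~\cite{ACS}.

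In Section~\ref{sec:analysis}, an exchange argument bounds the expected number of steps directly by $\sum_r\binom mr/r!$, where $m=\binom k2$. G\"artner~\cite{Gartner} obtained this sum, and the estimate of it that we use, from the Random-Facet recurrence. The sum is also the expected number of increasing subsequences of a random permutation~\cite{LP}, as Friedmann, Hansen and Zwick~\cite{FHZ} point out for a randomized counter. That reading suggested our argument. The last subsection, which the main theorem does not need, derives the subexponential bound.

\section{Definitions and standard facts on simple stochastic games}

Vectors are compared coordinatewise, and $w<w'$ means that $w\le w'$ and $w\ne w'$. We write $[k]=\{1,\dots,k\}$ and assume $k\ge1$. ``Polynomial'' always refers to the bit size of the game.

\begin{definition}[SSG]
An SSG $G$ is a finite directed graph whose nodes are \M-nodes, \m-nodes, random nodes $r_1,\dots,r_k$ and sinks. Every node other than a sink has an outgoing arc. Each $r_i$ carries a rational probability distribution $\pi_i$ on its outneighbours, and each sink $s$ carries a rational value $\val(s)\in[0,1]$.
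\end{definition}

As in~\cite{ACS}, only random nodes have arcs into sinks. A dummy random node in front of each sink ensures this, and such nodes are counted in $k$.\footnote{Nonnegative sink values can be scaled into $[0,1]$. Nonnegativity is implicit in~\cite{ACS}, where the nodes from which \m{} can avoid all sinks and random nodes are given value $0$. In a stopping game it is obtained by adding a constant.} We make no stopping assumption.

\paragraph*{Strategies and values.}
A strategy $\sigma$ of \M{} selects an outneighbour of each \M-node, and a strategy $\tau$ of \m{} does the same for the \m-nodes. The token follows these choices, and it leaves $r_i$ according to $\pi_i$. The payoff is $\val(s)$ if the token reaches a sink $s$, and $0$ if it never reaches one. Let $\val_{\sigma,\tau}(x)$ be the expected payoff from $x$. The pair $(\sigma,\tau)$ is \emph{optimal} if $\val_{\sigma',\tau}\le\val_{\sigma,\tau}\le\val_{\sigma,\tau'}$ for all $\sigma'$ and $\tau'$.

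The two lemmas of this section are classical, and we prove them for completeness.

\paragraph*{Discounting.}
Let $G_\lambda$ be the game $G$ in which each visit to a random node ends the play, with payoff $0$, with probability $1-\lambda$.

\begin{lemma}[after Condon~\cite{Condon}]\label{lem:discount}
One can compute in polynomial time a rational $\lambda\in(0,1)$ such that every optimal pair of $G_\lambda$ is optimal in $G$.
\end{lemma}

\begin{proof}
Let $q$ be a common denominator of the numbers $\pi_i(x)$ and $\pi_i(s)\val(s)$. Put $M=(2q)^k$ and $\lambda=1-1/(2kM^3)$.

Fix a pair of strategies. A player's node leads either to a definite random node or to an endless play, and a node of value $0$ in $G$ has value $0$ in $G_\lambda$. So consider the random nodes of positive value. Their values $z$ in $G$ and $z'$ in $G_\lambda$ satisfy $z=Pz+b$ and $z'=\lambda(Pz'+b)$, where $P$ is the transition matrix between these nodes and $b_i=\sum_s\pi_i(s)\val(s)$. Each of them can reach a sink, so $(I-P)^{-1}=\sum_nP^n$ exists. The rows of the integer matrix $q(I-P)$ have $\ell_1$-norm at most $2q$. By Cramer's rule, the denominators of $z$ and the entries of $(I-P)^{-1}$ are at most $M$. Since $(I-P)(z-z')=(1-\lambda)(Pz'+b)$, we get
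\[
0\le z_i-z'_i\le(1-\lambda)kM<M^{-2}.
\]
Distinct fractions with denominators at most $M$ differ by at least $M^{-2}$. Hence a deviation that strictly benefits a player in $G$ also does so in $G_\lambda$.
\end{proof}

\paragraph*{Forcing strategies.}
For $w\in[0,1]^k$, let $G(w)$ be the deterministic game in which the play stops at $r_i$ with payoff $w_i$. An endless play pays $w_0:=0$.

\begin{lemma}[after Gimbert and Horn~\cite{GH}]\label{lem:forcing}
Given a total order $t$ on $[k]$, one can compute in polynomial time strategies $\sigma_t,\tau_t$ and an index $\rho(x)\in\{0,\dots,k\}$ for each non-sink node $x$, with the following property. If $w$ is nondecreasing along $t$, then from $x$ in $G(w)$ the strategy $\sigma_t$ guarantees at least $w_{\rho(x)}$, and $\tau_t$ guarantees at most $w_{\rho(x)}$.
\end{lemma}

\begin{proof}
Renumber so that $t$ is $1,\dots,k$. By backward search, compute the set $A_j$ of nodes from which \M{} can force the play to stop in $\{r_j,\dots,r_k\}$, and put $A_{k+1}=\emptyset$. Let $\rho(x)$ be the largest $j$ with $x\in A_j$, or $0$ if there is none. When $\rho(x)\ge1$, let $\sigma_t$ move from $x$ to a node found earlier in the search for $A_{\rho(x)}$. Let $\tau_t$ move from $x$ to a node outside $A_{\rho(x)+1}$. Under $\sigma_t$ the index $\rho$ never decreases, and the play cannot stay forever at one positive index. Under $\tau_t$ the index never increases. Since $\rho(r_j)=j$, the claim follows.
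\end{proof}

\section{Games with few random nodes}\label{sec:algo}

\subsection{The one-round map}

Fix $\lambda$ as in Lemma~\ref{lem:discount}. Let $D_x(w)$ be the value of $x$ in $G(w)$, with $D_s(w)=\val(s)$ for a sink $s$. Define $F:[0,1]^k\to[0,1]^k$ by
\[
F_i(w)=\lambda\sum_x\pi_i(x)\,D_x(w).
\]

\begin{lemma}\label{lem:F}
\begin{enumerate}
\item[(i)] $F$ is monotone, and it is a contraction in the maximum norm.
\item[(ii)] On the vectors that are nondecreasing along a given order $t$, it agrees with an affine map computable in polynomial time.
\item[(iii)] If $F(v)=v$ and $v$ is nondecreasing along $t$, then $(\sigma_t,\tau_t)$ is optimal in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $D_x(w)$ is a max-min of constants and coordinates of $w$, which gives (i). Lemma~\ref{lem:forcing} gives (ii).

For (iii), fix any $\tau$ and define $F'$ like $F$, with the payoff of $(\sigma_t,\tau)$ from $x$ in $G(w)$ in place of $D_x(w)$. Then $F'$ is a monotone contraction, and its fixed point $z$ lists the values of the random nodes under $(\sigma_t,\tau)$ in $G_\lambda$. We have $F'(v)\ge F(v)=v$, so iterating $F'$ gives $z\ge v$. Thus $\sigma_t$ guarantees at least $D_x(v)$ from every $x$ in $G_\lambda$. Symmetrically, $\tau_t$ guarantees at most $D_x(v)$. The pair is therefore optimal in $G_\lambda$, and hence in $G$.
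\end{proof}

It remains to find the fixed point of $F$. From now on we use only Lemma~\ref{lem:F}.

\subsection{Constraints and pivot}

A vector $w$ \emph{satisfies} the arc $a=(i,j)$ if $w_i\le w_j$. Every vector satisfies $a$ or its reverse $\bar a=(j,i)$. For a set $p$ of arcs on $[k]$, write $p+a$ for $p\cup\{a\}$ and define
\begin{align*}
K(p)&=\{w\in[0,1]^k:\ w\le F(w)\text{ and $w$ satisfies every arc of $p$}\},\\
T_p(w)_i&=\min\{F_j(w):\ j\text{ is reachable from $i$ along $p$}\},
\end{align*}
where $i$ counts as reachable from itself. The set $K(p)$ is closed and contains $0$, and it shrinks as $p$ grows. The map $T_p$ is a contraction because $F$ is one. Let $\opt(p)$ be its unique fixed point. Since $T_\emptyset=F$, our goal is $\opt(\emptyset)$.

\begin{lemma}\label{lem:greatest}
If $w\in K(p)$, then $w\le T_p(w)\in K(p)$. Moreover, $\opt(p)$ is the greatest element of $K(p)$.
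\end{lemma}

\begin{proof}
Let $w'=T_p(w)$. If $j$ is reachable from $i$, then $w_i\le w_j\le F_j(w)$, so $w\le w'$. Hence $w'\le F(w)\le F(w')$. If $(i,j)\in p$, the minimum defining $w'_i$ ranges over a superset of the one defining $w'_j$, so $w'_i\le w'_j$. Thus $w'\in K(p)$. It follows that the iterates of any $w\in K(p)$ under $T_p$ increase within $K(p)$, and their limit is $\opt(p)$.
\end{proof}

Suppose that $p$ joins every two indices by an arc. Then $\opt(p)$ can be computed by one linear program. Indeed, $p$ has a directed Hamiltonian path $t$, found by inserting the indices one at a time. Every vector that satisfies $p$ is nondecreasing along $t$. So $K(p)$ is an explicit polytope by Lemma~\ref{lem:F}(ii), and $\opt(p)$ is the unique maximizer of $\sum_iw_i$ over it.

\begin{lemma}[Pivot]\label{lem:pivot}
Let $u=\opt(p+a)$. If $T_p(u)=u$, then $\opt(p)=u$. Otherwise $u<T_p(u)\in K(p+\bar a)$ and $\opt(p)=\opt(p+\bar a)$.
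\end{lemma}

\begin{proof}
The first case is the definition of $\opt(p)$. In the second case, $u\in K(p)$, so Lemma~\ref{lem:greatest} gives $u<T_p(u)\le\opt(p)$, with all three vectors in $K(p)$. As $u$ is the greatest element of $K(p+a)$, the other two violate $a$. They therefore lie in $K(p+\bar a)$. This set is contained in $K(p)$, so $\opt(p)$ is its greatest element.
\end{proof}

\subsection{Main algorithm}

Draw a list $\Theta$ of all $m=\binom k2$ unordered pairs of indices, in uniformly random order. This is the only random choice. Compute $v=\Solve(\emptyset,0,\Theta)$ by Algorithm~\ref{alg}, and output $(\sigma_t,\tau_t)$ for an order $t$ that sorts $v$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\SetKwInOut{Input}{input}\SetKwInOut{Output}{output}
\Input{a set of arcs $p$, a vector $w\in K(p)$, the list $\Theta$ of the remaining pairs.}
\Output{$\opt(p)$.}
\lIf{$\Theta$ is empty}{\Return $\opt(p)$, computed by linear programming}
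let $\{i,j\}$, with $i<j$, be the first pair of $\Theta$, and let $\Theta'$ be the rest of the list\;
$a\gets(i,j)$ if $w_i\le w_j$, and $a\gets(j,i)$ otherwise\;
$u\gets\Solve(p+a,\,w,\,\Theta')$\;
\lIf{$T_p(u)=u$}{\Return $u$}
\Return $\Solve(p+\bar a,\,T_p(u),\,\Theta')$\;
\caption{$\Solve(p,w,\Theta)$}\label{alg}
\end{algorithm}

A \emph{step} is the solution of a linear program in line~1. The steps are thus the leaves of the recursion tree.

\begin{theorem}\label{thm:main}
For every SSG with $k$ random nodes, of arbitrary outdegrees and rational distributions, the algorithm outputs a pair of optimal strategies. The expected number of steps is at most $e^{\sqrt2\,k}$, and the running time is at most a polynomial times the number of steps.
\end{theorem}

\section{Analysis of Algorithm~\ref{alg}}\label{sec:analysis}

\subsection{Correctness and cost of a step}

We argue by induction on the length of $\Theta$. The choice of $a$ ensures $w\in K(p+a)$, so line~4 gives $u=\opt(p+a)$. By Lemma~\ref{lem:pivot}, the call in line~6 has a valid input, and both lines~5 and~6 return $\opt(p)$. Hence $v=\opt(\emptyset)$, and the output is optimal by Lemma~\ref{lem:F}(iii).

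The recursion tree has depth $m$, so there are at most $m+1$ calls per step. Every vector that appears is $0$, the solution of one of the linear programs, or the image of such a solution under a single map $T_p$. All numbers therefore have polynomial size, and each call does polynomial work outside its subcalls.

\subsection{Counting the steps}

A branch of the recursion tree, from the root to a leaf, handles the pairs in the order $\Theta$. At each pair it continues into the call of line~4 or into that of line~6. In the latter case we say that it \emph{pivots} at that pair. The \emph{label} of a leaf is the set of pairs at which its branch pivots. Distinct leaves have distinct labels.

\begin{lemma}\label{lem:two}
Suppose that a branch pivots in a call with constraint set $p$ and chosen arc $a$, and that it pivots again further down, at a pair $e'$. Then $\opt(p+a)<\opt(p+a')$ for both orientations $a'$ of $e'$.
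\end{lemma}

\begin{proof}
Down a branch, the constraint set grows and the vector argument never decreases: line~4 passes on $w$, and line~6 passes on $T_p(u)>u\ge w$. So after the first of the two pivots, every vector argument is strictly above $\opt(p+a)$.

Let $p'\supseteq p$ be the constraint set of the call that pivots at $e'$, and let $u'$ be the result of its line~4. Both $u'$ and $T_{p'}(u')$ lie in $K(p)$ and are strictly above $\opt(p+a)$. By Lemma~\ref{lem:pivot} they satisfy opposite orientations of $e'$. One of them therefore lies in $K(p+a')$, and is at most $\opt(p+a')$.
\end{proof}

\begin{lemma}\label{lem:count}
A fixed set $R$ of $r$ pairs is the label of a leaf with probability at most $1/r!$.
\end{lemma}

\begin{proof}
Fix the positions in $\Theta$ of all the pairs outside $R$. This leaves $r!$ equally likely lists. We show that $R$ is a label for at most one of them.

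Suppose that it is a label for two. Let $e$ and $e'$ be their respective entries at the first position where they differ, so that $e,e'\in R$. Before this position, the two branches labelled $R$ handle the same pairs and pivot at the same ones. This determines the constraint sets and vectors that they pass down, because line~4 returns $\opt(p+a)$ whatever the order of the remaining pairs. So the two branches arrive at this position with the same $p$ and the same $w$.

Let $a$ and $a'$ be the arcs that line~3 assigns to $e$ and $e'$ for this $w$. The first branch pivots at $e$ and later at $e'$, so $\opt(p+a)<\opt(p+a')$ by Lemma~\ref{lem:two}. The second pivots at $e'$ and later at $e$, so $\opt(p+a')<\opt(p+a)$. This is a contradiction.
\end{proof}

Summing over all sets $R$, the expected number of steps is at most
\begin{equation}\label{eq:sum}
\sum_{r=0}^m\binom mr\frac1{r!}
\;\le\;\sum_{r\ge0}\frac{m^r}{(r!)^2}
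\;\le\;\Bigl(\sum_{r\ge0}\frac{m^{r/2}}{r!}\Bigr)^{2}
\;=\;e^{2\sqrt m}.
\end{equation}
Since $m\le k^2/2$, this is at most $e^{\sqrt2\,k}$, and Theorem~\ref{thm:main} is proved.\qed

\subsection{Fewer steps with a sorting network}

One does not have to compare all pairs in order to sort. As in Megiddo's parametric search~\cite{Megiddo}, a parallel sorting algorithm can choose the comparisons. We use the theorem of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} that one can construct a sorting network on $k$ inputs with $h=O(\log k)$ layers, each consisting of disjoint comparators.

\begin{corollary}
An SSG with $k$ random nodes can be solved in $2^{O(\sqrt k\log k)}$ expected steps of polynomial cost.
\end{corollary}

\begin{proof}
The proof of~\eqref{eq:sum} does not depend on the initial set $p$, on which pairs are listed, or on how line~1 obtains its answer. So for any $p$ and any $c$ pairs, \Solve{} reduces $\opt(p)$ to at most $e^{2\sqrt c}$ expected computations of vectors $\opt(p')$, where $p'$ adds to $p$ an orientation of each pair.

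Feed the indices $1,\dots,k$ to the network, and run \Solve{} on the at most $k/2$ pairs that meet in the first layer. At a leaf, read each chosen arc $(i,j)$ as sending $i$ to the smaller output of its comparator. This determines the pairs that meet in the next layer. Compute $\opt(p')$ by running \Solve{} on those pairs, from the vector $0$ and with a fresh random list, and continue in the same way through all the layers.

A vector that satisfies all the chosen arcs is routed correctly by every comparator, so it is nondecreasing along the output order. After the last layer, one linear program therefore gives $\opt(p')$. The expected number of linear programs is at most $(e^{\sqrt{2k}})^h$.
\end{proof}

\end{document}
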